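\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Rpos}{\bR_{+}}
\newcommand{\Qpos}{\bQ_{+}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Spec}{Spec}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{subsection}

\title{Dualizable modules and vector bundles over semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the commutative semirings over all of whose localizations the usual definitions of vector bundle agree in every rank. There are exactly three obstructions. Each is a condition on one element of a local semiring, and modules with three generators detect them all. We also show that every projective module over a negative-free subsemiring of a field is a direct sum of line bundles.
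\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our subject is the definition of vector bundle over a commutative semiring. We begin with what is known about it.

Over a ring, a vector bundle can be defined geometrically, as a module which is locally free of finite rank in the Zariski or the fpqc topology. It can also be defined algebraically, as a module which is dualizable, or finitely generated and projective, or finitely presented and flat. Borger and Jun~\cite{BJ} studied these definitions over semirings. Their theorem 1.1 says that for line bundles nothing changes: a module is invertible if and only if it is locally free of rank $1$, in either topology. Their theorem 1.2 says that the three algebraic conditions are always equivalent and follow from the geometric ones, but that the converse can fail. It fails even over a flat $\Rpos$-algebra. This leaves a question:

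\vspace{3mm}
\emph{Over which semirings is every dualizable module locally free?}
\vspace{3mm}

In scheme theory one wants such a property to pass to open subschemes. So we ask it of all the localizations $R[1/f]$ at once, and in this form we give a complete answer.

Let $R^\flat$ denote the quotient of a semiring $R$ by its ideal of additively invertible elements. So $R^\flat=0$ if $R$ is a ring, and $R^\flat=R$ if $R$ is negative free. Consider the following conditions on a semiring $A$:
\begin{enumerate}
\item[(C1)] if $e^2=e$, then $e=0$ or $e=1$;
\item[(C2)] if $x+x=x$, then $x=0$;
\item[(C3)] if $2$ is a unit and $1+y=2$, then $y=1$.
\end{enumerate}

\begin{theorem}\label{thm:main}
The following conditions on a semiring $R$ are equivalent:
\begin{enumerate}
\item for every $f\in R$, every dualizable $R[1/f]$-module is Zariski-locally free,
\item for every prime $\fp$, every dualizable $R_\fp$-module is free,
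\item for every prime $\fp$, every dualizable $R_\fp$-module generated by three elements is fpqc-locally free,
\item for every prime $\fp$, the semiring $R_\fp^\flat$ satisfies \textup{(C1)}, \textup{(C2)} and \textup{(C3)}.
\end{enumerate}
\end{theorem}

So all five definitions of vector bundle agree, in every rank and over every $R[1/f]$, exactly when (4) holds. No finiteness or cancellation hypothesis is made on $R$. None of (C1)--(C3) can be omitted, and three generators cannot be replaced by two. If one does not localize, no fixed number of generators is enough.

The main step is a statement about one module at a time.

\begin{theorem}\label{thm:punctured}
Let $R$ be a local semiring such that $R^\flat$ satisfies \textup{(C1)}--\textup{(C3)}. If a dualizable $R$-module is free at every non-maximal prime, then it is free.
\end{theorem}

Thus for any dualizable module over any semiring, one of the three obstructions is present at each generic point of the locus where the module is not free.

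The counterexample of Borger and Jun over a flat $\Rpos$-algebra \cite[9.8]{BJ} comes from an idempotent in a local semiring. For such algebras, nothing else can go wrong:

\begin{corollary}\label{cor:cancellative}
Let $R$ be additively cancellative and negative free, for example flat over $\bN$, $\Qpos$ or $\Rpos$. Then the conditions of~\textup{(\ref{thm:main})} hold if and only if no $R_\fp$ has an idempotent other than $0$ and $1$. In particular, they hold if $\Spec(\bZ\otimes_\bN R)$ is irreducible.
\end{corollary}

What about modules of infinite rank? Projective modules over a local ring are always free~\cite{Kaplansky}, and one might hope that the conditions of~(\ref{thm:main}) give the same conclusion. They do not, as we show in~(\ref{eg:infinite}), and we have no exact criterion in infinite rank. But in the absence of zero divisors, more than local freeness is true:

\begin{theorem}\label{thm:split}
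Let $R$ be a negative-free semiring without zero divisors which satisfies the conditions of~\textup{(\ref{thm:main})}. Then every projective $R$-module, finitely generated or not, is a direct sum of invertible modules. This applies to every negative-free subsemiring of a field, and so to every flat $\bN$-algebra $R$ for which $\bZ\otimes_\bN R$ is a domain.
\end{theorem}

In~(\ref{cor:number-field}) we use this to describe the projective modules over the semirings of nonnegative algebraic integers considered in~\cite{BJ}.

\vspace{3mm}
\emph{Contents of the sections.}
Sections~\ref{sec:prelim} and~\ref{sec:free} fix notation and describe free modules over local semirings. Section~\ref{sec:necessity} shows that (C1)--(C3) are necessary.

Sections~\ref{sec:punctured} and~\ref{sec:stochastic} show that they are sufficient. The idea is to treat an idempotent matrix as the transition matrix of a Markov chain. Condition (C1) lets us remove the transient states, (C2) separates the recurrent classes, and (C1) and (C3) together force each class to have rank $1$.

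Section~\ref{sec:split} proves theorem~\ref{thm:split}, and section~\ref{sec:examples} contains the examples showing that the results are sharp.

\vspace{3mm}
\emph{Previous work.}
Besides~\cite{BJ}, the closest work is that of Il'in and Katsov \cite{IK1}\cite{IK2}. They showed that all projective modules over a division semiring are free exactly when it is weakly cancellative, meaning that $a+a=a+b$ implies $a=b$. Condition (C3) is a local form of theirs, and for semifields our theorems reduce to their result, which we do not use. Freeness over $\bN$ and similar semirings is due to Patchkoria~\cite{Patchkoria}; see also \cite[7.7]{BJ}. The block structure of nonnegative real idempotent matrices goes back to Flor~\cite{Flor}.

Jun, Mincheva and Tolliver~\cite{JMT} gave a projective module which is not Zariski-locally free. They also showed that bases over connected negative-free semirings are unique up to order and scaling, and they deduced splitting theorems for locally free sheaves. Our lemma~\ref{lem:free} is a version of their calculation.

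Section~\ref{sec:stochastic} borrows two tools from the theory of Markov chains: the matrix-tree theorem~\cite{Tutte}, which was studied over semirings in~\cite{GKMS}, and Doeblin's coupling argument~\cite{Lindvall}.

\section{Preliminaries}\label{sec:prelim}

Semirings are commutative, and our terminology is that of~\cite{BJ}. In particular, an ideal of $R$ is a sub-$R$-module, $R$ is \emph{local} if its non-units form an ideal, and $R$ is \emph{negative free} if $x+y=0$ implies $x=y=0$. In a nonzero negative-free semiring, a sum with a unit among its terms is not nilpotent. We write $x\leq y$ if $x+z=y$ for some $z$.

\subsection{The spectrum}
The following facts are proved as for rings; see \cite{Jun} and \cite[\S5]{BJ}. The space $\Spec(R)$ of prime ideals carries a sheaf $\sO$ whose sections on $D(f)$ are $R[1/f]$ and whose stalks are the local semirings $R_\fp$. The radical of an ideal is the intersection of the primes containing it. So $x=y$ holds at every prime of $D(f)$ if and only if $f^kx=f^ky$ for some $k$. A map of modules is an isomorphism if it is one at every prime.

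\subsection{Projectors}\label{ssec:projectors}
A \emph{projector} is a square matrix $\pi$ with $\pi^2=\pi$. We write $M_\pi$ for its image. A module is dualizable if and only if it is finitely generated and projective \cite[8.5]{BJ}. So the dualizable modules generated by $N$ elements are, up to isomorphism, the $M_\pi$ with $\pi$ of size $N$.

The module $M_\pi$ is free if and only if there are rectangular matrices $a,b$ with
\[
\pi=ab,\qquad ba=1.
\]
We call this a \emph{splitting} of $\pi$. The columns of $a$ are then a basis. A projector or a splitting over $R_\fp$ extends to some $R[1/f]$ with $f\notin\fp$. So the set of primes at which a dualizable module is free is open, and the module is Zariski-locally free if and only if it is free at every prime.

A \emph{walk} is a sequence of indices $i_0,\dots,i_l$ with $l\geq1$. Its \emph{weight} is $\pi_{i_0i_1}\cdots\pi_{i_{l-1}i_l}$, and it is \emph{closed} if $i_0=i_l$. Since $\pi^l=\pi$, the entry $\pi_{ij}$ is the sum of the weights of the walks of length $l$ from $i$ to $j$. Over a local semiring, we call $i$ \emph{recurrent} if $\pi_{ii}$ is a unit, and \emph{transient} otherwise.

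\subsection{The negative-free quotient}
Let $V=V(R)$ be the ideal of additively invertible elements of $R$. It is an abelian group, so we may subtract its elements. By definition, $R^\flat$ is the quotient of $R$ by the congruence which identifies $x$ with $x+v$ for all $v\in V$. It is the universal negative-free $R$-algebra. Localizations of negative-free semirings are negative free, so the formation of $R^\flat$ commutes with localization.

Suppose $R$ is local and not a ring. Then $V$ lies in the maximal ideal. If $u$ is a unit and $v\in V$, the equation $u=(u+v)+(-v)$ shows that $u+v$ is a unit. Therefore an element of $R$ is a unit if its image in $R^\flat$ is, and $R^\flat$ is local.

\section{Free modules over local semirings}\label{sec:free}

\begin{lemma}\label{lem:free}
Let $A$ be a negative-free local semiring, and let $\pi=ab$ be a splitting of a projector over $A$. Let $\Lambda$ index the columns of $a$, and put $\rho_{i\lambda}=a_{i\lambda}b_{\lambda i}$.
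\begin{enumerate}
\item We have $\sum_i\rho_{i\lambda}=1$ and $\sum_\lambda\rho_{i\lambda}=\pi_{ii}$, and $\rho_{i\lambda}\rho_{i\mu}=0$ for $\lambda\neq\mu$.
\item For each recurrent $i$, there is a unique $\lambda(i)\in\Lambda$ such that $\rho_{i\lambda(i)}$ is a unit. For $\mu\neq\lambda(i)$, we have $a_{i\mu}=b_{\mu i}=0$. Every element of $\Lambda$ is of the form $\lambda(i)$.
\item Let $i,j$ be recurrent. If $\lambda(i)\neq\lambda(j)$, then $\pi_{ij}=0$. If $\lambda(i)=\lambda(j)=\lambda$, then $\pi_{ij}$ is the unit $a_{i\lambda}b_{\lambda j}$, and $\pi_{ij}\pi_{ji}=\pi_{ii}\pi_{jj}$.
\item If the weight of a closed walk $i_0,\dots,i_l$ is a unit, then the $i_t$ are recurrent, the $\lambda(i_t)$ are equal, and the weight is $\prod_{t=1}^l\pi_{i_ti_t}$.
\item If $K$ is a set of recurrent indices mapping bijectively to $\Lambda$, then $\pi_{ij}=\sum_{k\in K}\pi_{ik}\pi_{kj}/\pi_{kk}$ for all $i,j$.
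\item Up to relabelling $\Lambda$, the $\rho_{i\lambda}$ do not depend on the splitting.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $ba=1$ and $A$ is negative free, we have
\begin{equation}\label{eq:orth}
b_{\lambda i}a_{i\mu}=0\quad\text{for all $i$ and all $\lambda\neq\mu$}.
\end{equation}
This gives (1). Since $A$ is local, (1) and \eqref{eq:orth} give (2), and (3) follows from $\pi_{ij}=\sum_\mu a_{i\mu}b_{\mu j}$.

(4): By \eqref{eq:orth}, the weight is $\sum_\lambda\prod_{t=1}^l\rho_{i_t\lambda}$. One of these terms is a unit. For that $\lambda$, we have $\pi_{i_ti_t}=\rho_{i_t\lambda}$ for all $t$, and the other terms vanish.

(5): By (2), we have $\pi_{ik}\pi_{kj}/\pi_{kk}=a_{i\lambda(k)}b_{\lambda(k)j}$.

(6): Any other splitting has the form $(ag)(g^{-1}b)$ with $g$ invertible. Applying (2) and (3) to the splitting $1=gg^{-1}$ shows that $g$ is a permutation matrix times an invertible diagonal matrix.
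\end{proof}

\begin{lemma}\label{lem:nakayama}
Let $R$ be a local semiring, not a ring, and let $M$ be a dualizable $R$-module. If $R^\flat\otimes_RM$ is free, then so is $M$.
\end{lemma}
\begin{proof}
For $v\in V$, the element $v'=-(1+v)^{-1}v$ of $V$ satisfies $v+v'+vv'=0$. So $V$ lies in the Jacobson radical of the ring $\bZ\oplus V$ obtained by adjoining an identity to it. Therefore every square matrix $v$ over $V$ has a two-sided quasi-inverse over $V$, and so $1+v$ is invertible over $R$.

Write $M=M_\pi$, and lift a splitting over $R^\flat$ to matrices $a,b$ over $R$. Replacing $a$ with $\pi a$, we may assume $\pi a=a$. We have $ba=1+v$ and $ab=\pi+w$, with $v$ and $w$ matrices over $V$. The first equation shows that $a$ is injective. The second gives $ab=\pi ab=\pi(1+w)$, and hence $\pi=ab(1+w)^{-1}$. So the image of $a$ is $M_\pi$.
\end{proof}

\section{The three obstructions}\label{sec:necessity}

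Each of (C1)--(C3) is tested by a projector over $R_\fp^\flat$. The only difficulty is in lifting these projectors to $R_\fp$, since idempotents need not lift.

\begin{lemma}\label{lem:tests}
Let $\pi$ be a projector over a negative-free local semiring $A$, and suppose $M_\pi$ is fpqc-locally free.
\begin{enumerate}
\item If $\pi$ is block diagonal with a $1\times1$ block $(e)$, then $e\in\{0,1\}$.
\item If $\pi=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$, where $x+x=x$, then $x=0$.
\item If $\pi=\frac12\left(\begin{smallmatrix}1&1\\y&1\end{smallmatrix}\right)$, where $2$ is a unit and $1+y=2$, then $y=1$.
\end{enumerate}
\end{lemma}
Observe that the equations in (2) and (3) do make these matrices projectors.
\begin{proof}
First suppose $M_\pi$ is free. In (1), if $e$ is a unit, then $e=1$. If not, its index is transient, and (\ref{lem:free})(5) gives $e=0$. In (2) and (3), both indices are recurrent, and we apply (\ref{lem:free})(3).

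In general, there is a faithfully flat $A$-algebra $S$ such that $M_\pi$ becomes free at every prime of $S$. The semiring $S$ is negative free and contains $A$ \cite[2.5, 4.12]{BJ}. So (2) and (3) follow from the free case. For (1), consider the ideals
\[
I_0=\{s\mid se=0\},\qquad I_1=\{s\mid se=s\}.
\]
They are equalizers, so their formation commutes with flat base change. Over $S$, no prime contains both, by the free case. So the inclusion $I_0+I_1\to A$ becomes an isomorphism over $S$, and hence it is one. Therefore $I_0$ or $I_1$ contains a unit.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $R$ be a semiring and $\bar\pi$ a projector over $R^\flat$. If its image over $\bZ\otimes_\bN R^\flat$ lifts to a projector over $\bZ\otimes_\bN R$, then $\bar\pi$ lifts to a projector over $R$.
\end{lemma}
\begin{proof}
The ring $\bZ\otimes_\bN R^\flat$ is the quotient of $\bZ\otimes_\bN R$ by the image of $V$. So we can lift $\bar\pi$ to a matrix $\pi$ over $R$ which becomes a projector over $\bZ\otimes_\bN R$. Then $\pi^2=\pi+v$, where each entry $v_0$ of $v$ lies in $V$ and satisfies $v_0+z=z$ for some $z\in R$. Multiplying by $v'\in V$ and subtracting $zv'$, we get $v_0v'=0$. So the product of $v$ with any matrix over $V$ is zero. In particular, $\pi^2v=\pi v$ and $v\pi^2=v\pi$.

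Let $H$ be the group of matrices $h$ over $V$ such that $\pi+h=\pi$. It is stable under multiplication by $\pi$ on either side, because $\pi^2$ and $\pi$ differ by the additively invertible matrix $v$. Computing $\pi^3$ in two ways gives $\pi^2+\pi v=\pi^2+v\pi$, and so $\kappa=\pi v-v\pi$ lies in $H$. Now put $\pi'=\pi+v-\pi v-v\pi$. Then
\[
(\pi')^2=\pi+v-2\pi v\pi=\pi'+(\pi\kappa-\kappa\pi)=\pi'.\qedhere
\]
\end{proof}

\begin{proposition}\label{pro:necessity}
In theorem~\ref{thm:main}, \textup{(3)} implies \textup{(4)}.
\end{proposition}
\begin{proof}
Put $A=R_\fp^\flat$. We may assume $A\neq0$. Over $\bZ\otimes_\bN A$, the projectors in (2) and (3) of (\ref{lem:tests}) become the identity and $\frac12\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$. By (\ref{lem:lift}), they lift to $R_\fp$. So their images are fpqc-locally free, and (C2) and (C3) follow.

Now let $e\in A$ be idempotent, and let $g\in R_\fp$ be a lift of $1+e$. Over $B=A[1/(1+e)]=R_\fp[1/g]^\flat$, consider the projector
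\[
\bar\pi=\begin{pmatrix}c&ce&0\\ce&c&0\\0&0&e\end{pmatrix},\qquad c=\frac1{1+e}.
\]
Its image over $\bZ\otimes_\bN B$ comes from the ring $\bZ[e,c]/(e^2-e,\;c(1+e)-1)=\bZ\times\bZ[1/2]$. Over the first factor it is $\operatorname{diag}(1,1,0)$. Over the second, it is conjugate to this under $\mathrm{SL}_3(\bZ[1/2])$, a group generated by elementary matrices. Since elementary matrices lift along surjections of rings, (\ref{lem:lift}) shows that $\bar\pi$ lifts to $R_\fp[1/g]$. By our hypothesis and (\ref{lem:tests}), the element $e$ is $0$ or $1$ at every prime of $B$.

So with $I_0,I_1\subseteq B$ as in the proof of (\ref{lem:tests}), we can write $1=s_0+s_1$ with $s_i\in I_i$. Multiplying by $e$ gives $s_1=e$. Clearing denominators in $es_0=0$ and $e+s_0=1$, we obtain $e'\in A$ and $k\geq0$ such that
\[
ee'=0,\qquad (1+e)^ke+e'=(1+e)^k.
\]
Multiplying the second equation by $e'$ shows that $e'$ is idempotent, and hence so is $e+e'$. In $\bZ\otimes_\bN A$, the same equation gives $e+e'=1$. So the projector $(e+e')$ lifts to $R_\fp$ by (\ref{lem:lift}), and hence $e+e'\in\{0,1\}$ by (\ref{lem:tests}). If it is $0$, then $e=0$. If it is $1$, then $e$ or $e'$ is a unit, and so $e=1$ or $e=0$.
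\end{proof}

\section{Projectors which split on the punctured spectrum}\label{sec:punctured}

In this section, $A$ is a negative-free local semiring satisfying (C1), with maximal ideal $\fm$. Put $U=\Spec(A)\setminus\{\fm\}$. This may be empty, in which case every element of $\fm$ is nilpotent. Write $x\equiv y$ if $x=y$ in $A_\fq$ for all $\fq\in U$. Equivalently, every $s\in\fm$ has a power $s^k$ such that $s^kx=s^ky$.

We use (C1) only through the following lemma.

\begin{lemma}\label{lem:unit}
Let $s\in A$ be non-nilpotent, and let $u$ be a unit. If $s=u$ at every prime of $U\cap D(s)$, for instance if $s\equiv u$, then $s$ is a unit.
\end{lemma}
\begin{proof}
If $s\in\fm$, then $D(s)\subseteq U$, and so $s^{k+1}=s^ku$ for some $k\geq1$. Then $(s/u)^k$ is a nonzero idempotent in $\fm$.
\end{proof}

Now fix a projector $\pi$ of size $N$ over $A$ such that $M=M_\pi$ is free at every $\fq\in U$. The words recurrent and transient will refer to $A$, and not to the $A_\fq$.

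\begin{lemma}\label{lem:entries}
\begin{enumerate}
\item If $i$ and $j$ are recurrent, then $\pi_{ij}$ is a unit or nilpotent. Whether $\lambda(i)=\lambda(j)$ holds over $A_\fq$ is independent of $\fq\in U$.
\item A closed walk through a transient index has weight in $\fm$.
\end{enumerate}
\end{lemma}
\begin{proof}
First suppose $U$ is empty. Then (1) is clear. If a closed walk through $i$ has unit weight, then that weight is a summand of $\pi_{ii}$. So $\pi_{ii}$ is not nilpotent and hence is a unit. This gives (2).

Now suppose $U$ is nonempty.

(1): Put $s=\pi_{ij}\pi_{ji}/(\pi_{ii}\pi_{jj})$. By (\ref{lem:free})(3), at each $\fq\in U$ it is $1$ if $\lambda(i)=\lambda(j)$ and is $0$ otherwise. By (\ref{lem:unit}), $s$ is a unit or nilpotent. In the first case, $\pi_{ij}$ is a unit and $\lambda(i)=\lambda(j)$ at every $\fq$. In the second, $\lambda(i)\neq\lambda(j)$ at every $\fq$, and so $\pi_{ij}\equiv0$. Then $\pi_{ij}$ lies in every prime in $U$, hence also in $\fm$, and so it is nilpotent.

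(2): Suppose the weight of the closed walk $i_0,\dots,i_l$ is a unit $u$. By (\ref{lem:free})(4), we have $\prod_t\pi_{i_ti_t}\equiv u$. So this product is a unit, by (\ref{lem:unit}).
\end{proof}

Let $x_j$ denote the $j$-th column of $\pi$. Let $M'\subseteq M$ be the span of the $x_j$ with $j$ recurrent.

\begin{lemma}\label{lem:top-rank}
For every $s\in\fm$, we have $s^kM\subseteq M'$ for some $k$.
\end{lemma}
\begin{proof}
We may assume $U$ is nonempty. By (\ref{lem:entries})(1), the relation $\lambda(i)=\lambda(j)$ on recurrent indices does not depend on $\fq\in U$. Let $K$ be a set of representatives for it. Then $M_\fq$ has rank at least $|K|$ for every $\fq\in U$. If equality always holds, then (\ref{lem:free})(5) gives
\[
x_j\equiv\sum_{i\in K}\frac{\pi_{ij}}{\pi_{ii}}\,x_i
\]
for all $j$, and we are done. So suppose the largest rank $n$ is greater than $|K|$. We will contradict (\ref{lem:unit}) by finding an element of $\fm$ which cuts out the locus of rank $n$.

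For a set $L$ of $n$ indices, put $\pi_L=\prod_{i\in L}\pi_{ii}$. For $\fq\in U$, choose a splitting over $A_\fq$, and put
\[
d_L=\sum_{\varphi\colon L\hookrightarrow\Lambda}\ \prod_{i\in L}\rho_{i\varphi(i)}\in A_\fq,
\]
where $\varphi$ runs over all injections. By (\ref{lem:free})(6), this is independent of the splitting. Since splittings extend to neighborhoods, $d_L$ is a section of $\sO$ on $U$. By (\ref{lem:free})(1), we have
\[
d_L^2=\pi_Ld_L.
\]
The section $\varepsilon=\sum_Ld_L$ is $0$ where the rank is less than $n$. Where the rank is $n$, it is $\prod_\lambda\sum_i\rho_{i\lambda}=1$, because the terms of this product with a repeated index $i$ vanish.

If every index in $L$ is recurrent, then $d_L=0$. Indeed, a nonzero term must have $\varphi(i)=\lambda(i)$ for all $i\in L$, and this map is not injective because $n>|K|$. Let $\mathcal L$ be the set of all the other $L$. For these, $\pi_L\in\fm$. Put $U_0=\bigcup_{L\in\mathcal L}D(\pi_L)\subseteq U$. At a point of rank $n$, some $d_L$ is a unit, and hence so is $\pi_L$. Therefore $\varepsilon$ is a nonzero idempotent in $\sO(U_0)$.

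Let $B\subseteq\sO(U_0)$ be the $A$-subalgebra generated by the $d_L$. It is spanned by the square-free monomials in the $d_L$, so it is a finitely generated $A$-module. Any section on $U_0$, multiplied by a high enough power of $\pi_L$, comes from $A$. Indeed, this is true on $D(\pi_L)$, and two sections which agree there agree on each of the finitely many $D(\pi_{L'})$ after multiplication by a further power of $\pi_L$. So there is a $k$ such that $\pi_L^kB$ lies in the image of $A$ for all $L\in\mathcal L$.

Now expand $\varepsilon=(\sum_{L\in\mathcal L}d_L)^r$ with $r>(k+1)|\mathcal L|$. Every monomial is divisible in $B$ by some $d_L^{k+2}=\pi_L^{k+1}d_L$. So $\varepsilon$ is the image of an element $t$ of the ideal of $A$ generated by the $\pi_L$, for $L\in\mathcal L$. Then $t$ lies in $\fm$ and is not nilpotent. Also $D(t)\subseteq U_0$, and so $t=1$ on $D(t)$. This contradicts (\ref{lem:unit}).
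\end{proof}

\begin{proposition}\label{pro:transient}
We have $M=M'$.
\end{proposition}
\begin{proof}
We have $x_j=\sum_i\pi_{ij}x_i$. Substitute this formula repeatedly into the terms with $i$ transient. After $l$ steps, $x_j$ is an element of $M'$ plus a sum of terms $\theta x_i$, where $\theta$ is the weight of a walk of length $l$ all of whose indices, except perhaps the last, are transient. Any $N+1$ consecutive transient indices contain a closed walk. By (\ref{lem:entries})(2), they contribute to $\theta$ an entry of $\pi$ lying in $\fm$. There are only finitely many entries. So for large $l$, each $\theta$ is divisible by as high a power of one such entry as we wish. Then $\theta x_i\in M'$, by (\ref{lem:top-rank}).
\end{proof}

\begin{proposition}\label{pro:blocks}
Suppose that $A$ also satisfies \textup{(C2)} and that every index is recurrent. Then, after reordering the indices, $\pi$ is block diagonal and every entry of every diagonal block is a unit.
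\end{proposition}
\begin{proof}
By (\ref{lem:entries})(1), every entry is a unit or nilpotent. If $\pi_{ij}$ and $\pi_{jk}$ are units, then $\pi_{ik}$ is not nilpotent. So the relation ``$\pi_{ij}$ is a unit'' is a preorder. Write $\pi=D+u$, where $D$ consists of the diagonal blocks given by its equivalence classes and $u$ consists of the remaining entries. We must show $u=0$. Suppose not.

Call a step of a walk a \emph{jump} if it changes the class. Steps with unit entry go up in the preorder, so among any $N$ successive jumps, one has a nilpotent entry. Therefore there is a largest number $k\geq1$ of jumps in a walk of nonzero weight. Put
\[
w=(Du)^kD.
\]
Then $w\neq0$. Indeed, take a walk of nonzero weight with $k$ jumps. The product of the entries of its jumps is nonzero, and a unit times this product is a summand of an entry of $w$.

Write $u^2=p+p'$, where $p$ is the block-diagonal part. The equation $\pi^2=\pi$ says
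\[
D=D^2+p,\qquad u=Du+uD+p'.
\]
If we replace any one factor of $w$ with $p$ or $p'$, the result is zero, since its entries are sums of weights of walks with more than $k$ jumps. So replacing a factor $D$ with $D^2$ does not change $w$. Now write $w=DuDw'$, and substitute for the displayed $u$:
\[
w=D^2uDw'+DuD^2w'=w+w.
\]
By (C2), we have $w=0$, a contradiction.
\end{proof}

\section{Stochastic projectors}\label{sec:stochastic}

It remains to treat a single block. Let $\one$ be the column vector all of whose entries are $1$. A square matrix $P$ over a semiring is \emph{stochastic} if $P\one=\one$.

\subsection{The tree polynomial}\label{ssec:tree}
For a matrix $P$ of size $N$, put
\[
T(P)=\sum_\tau\prod_{(i\to j)\in\tau}P_{ij},
\]
where $\tau$ runs over the rooted trees on $\{1,\dots,N\}$, with edges directed toward the root. The matrix-tree theorem~\cite{Tutte} says that if $P$ is a stochastic matrix over a ring $k$, then $T(P)$ is the sum of the principal minors of $1-P$ of size $N-1$. Looking at the linear coefficient of the characteristic polynomial, we can restate this as
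\[
T(P)=\det(1-P\mid k^N/k\one).
\]
If every row of $P$ equals $(p_1,\dots,p_N)$, then $T(P)$ is a homogeneous polynomial of degree $N-1$ in the $p_j$. By the formula above, it takes the value $1$ when the $p_j$ are real with sum $1$. So it is $(\sum_jp_j)^{N-1}$. Therefore a stochastic matrix with equal rows has $T(P)=1$ over any semiring.

\begin{lemma}\label{lem:stable}
Let $\pi$ be a stochastic projector over any semiring, and suppose $T(\pi)$ is a unit. Then there is a positive integer $C$ such that $\pi_{il}+C=\pi_{jl}+C$ for all $i,j,l$.
\end{lemma}
\begin{proof}
First observe that if $F,G\in\bN[P_{ij}]$ agree on real stochastic matrices, then they agree on stochastic matrices over every semiring. Indeed, multiplying their monomials by powers of the row sums does not change their values on stochastic matrices. So we may assume that $F$ and $G$ are homogeneous of the same degree in the variables of each row. Then they agree on all positive real matrices, and hence $F=G$.

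For $m\geq1$, let $E_m(P)$ be the determinant of $1+P+\dots+P^{m-1}$ on $k^N/k\one$. It is given by an integer polynomial, which we write as $E_m^+-E_m^-$ with $E_m^\pm\in\bN[P_{ij}]$. For real stochastic $P$, we have $T(P^m)=T(P)E_m(P)$. Therefore the identity
\[
T(P^m)+T(P)E_m^-(P)=T(P)E_m^+(P)
\]
holds for stochastic matrices over every semiring. Taking $P=\pi$ and dividing by $T(\pi)=T(\pi^m)$, we get $1+E_m^-(\pi)=E_m^+(\pi)$.

Let $O$ be the subsemiring generated by the entries of $\pi$, and put $k=\bZ\otimes_\bN O$. We have shown that $E_m(\pi)=1$ in $k$, for all $m$. Suppose the idempotent induced by $\pi$ on $k^N/k\one$ has rank $r$ over some residue field of $k$. Then $m^r=1$ in that field for all $m\geq1$, and so $r=0$. Therefore this idempotent is zero. In other words, $\pi_{il}=\pi_{jl}$ in $k$, and so $\pi_{il}+z=\pi_{jl}+z$ for some $z\in O$. Every entry of $\pi$ is $\leq1$, and hence $z\leq C$ for all large integers $C$.
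\end{proof}

\begin{proposition}\label{pro:rank-one}
Let $A$ be a negative-free local semiring satisfying \textup{(C1)} and \textup{(C3)}. Let $\pi$ be a stochastic projector over $A$ all of whose entries are units. If its rows $r_1,\dots,r_N$ satisfy $r_i\equiv r_j$ for all $i,j$, then they are equal.
\end{proposition}
\begin{proof}
The element $T(\pi)$ is a nonempty sum of units, so it is not nilpotent. We have $T(\pi)\equiv1$ by (\ref{ssec:tree}), and so $T(\pi)$ is a unit by (\ref{lem:unit}). Take $C$ as in (\ref{lem:stable}), and put $w=\sum_lr_l$. Since $r_i=\sum_l\pi_{il}r_l$, we obtain
\begin{equation}\label{eq:stable}
r_i+Cw=r_j+Cw\quad\text{for all }i,j.
\end{equation}
We must cancel $Cw$. There are two cases.

\emph{Case 1: every positive integer is a unit in $A$.}
Put $\mu=w/N$. Each coordinate $\mu_l$ is non-nilpotent and satisfies $\mu_l\equiv\pi_{1l}$, so it is a unit by (\ref{lem:unit}). Averaging \eqref{eq:stable} over $j$ shows that $y=\pi_{il}/\mu_l$ satisfies
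\[
y+m=1+m
\]
for the integer $m=CN$. But if this equation holds for some $m\geq1$, then $y'=(y+(m-1))/m$ satisfies $1+y'=2$. So $y'=1$ by (C3), and the equation holds for $m-1$. Therefore $y=1$, and so $r_i=\mu$ for all $i$.

\emph{Case 2: some positive integer lies in $\fm$.}
Then a power $n$ of that integer satisfies $nr_i=nr_j$ for all $i,j$. So in any product having $n$ as a factor, we may replace $\pi_{kl}$ with $\pi_{ll}$. Fix $i$ and $j$, and put
\[
z=\sum_k\pi_{ik}\pi_{jk}r_k.
\]
We need two estimates.

First, $w\leq C'z$ for some integer $C'$. To see this, put $\sigma=\sum_k\pi_{kk}^2$, so that $nz=n\sigma r_1$. We have $n=n\sum_k\pi_{1k}=n\sum_k\pi_{kk}$, and hence $n=n(\sum_k\pi_{kk})^{N+1}$. Each monomial in this power is divisible by some $\pi_{kk}^2$, and its other factors are $\leq1$. So $n$ is at most an integer multiple of $\sigma$. Therefore $w\leq nw=Nnr_1$ is at most an integer multiple of $\sigma r_1\leq nz$.

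Second, $2\pi_{kk}\pi_{ll}\leq1$ for $k\neq l$. Indeed, $\pi^2=\pi$ gives $(\pi_{kk}+\pi_{ll})\pi_{kl}\leq\pi_{kl}$. Dividing by $\pi_{kl}$ and squaring gives the claim.

Now we couple two walks, starting at $i$ and $j$. We have
\[
r_i=\sum_{k,l}\pi_{ik}\pi_{jl}\,r_k,\qquad r_j=\sum_{k,l}\pi_{ik}\pi_{jl}\,r_l.
\]
In each sum, the terms with $k=l$ add up to $z$. Apply the same formulas to each remaining pair $(r_k,r_l)$, and continue for $t$ steps in all. We obtain a vector $z'$ such that
\begin{equation}\label{eq:coupling}
r_i=z+z'+\sum_\alpha\theta_\alpha r_{k_t},\qquad
r_j=z+z'+\sum_\alpha\theta_\alpha r_{l_t}.
\end{equation}
Here $\alpha$ runs over the pairs of walks $i=k_0,\dots,k_t$ and $j=l_0,\dots,l_t$ with $k_s\neq l_s$ for all $s\geq1$, and $\theta_\alpha$ is the product of their weights. Put $\eta_\alpha=\prod_{s=1}^t\pi_{k_sk_s}\pi_{l_sl_s}$. Then $\theta_\alpha\leq n\theta_\alpha=n\eta_\alpha$, and $2^t\eta_\alpha\leq1$ by the second estimate. If we choose $t$ such that $2^t\geq nCC'$, then
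\[
C\theta_\alpha w\leq nCC'\eta_\alpha z\leq z.
\]
So \eqref{eq:stable} gives $z+\theta_\alpha r_{k_t}=z+\theta_\alpha r_{l_t}$ for every $\alpha$. Using this for one $\alpha$ at a time turns the first expression in \eqref{eq:coupling} into the second.
\end{proof}

\subsection{Proof of (\ref{thm:punctured})}
If $R$ is a ring, every finitely generated projective module is free. Otherwise, $A=R^\flat$ is a negative-free local semiring, and by (\ref{lem:nakayama}) it is enough to show that the base change of our module to $A$ is free. Write this base change as $M_\pi$, with $\pi$ as small as possible. Every non-maximal prime of $A$ lies over a non-maximal prime of $R$, so $M_\pi$ is free on $U$.

By (\ref{pro:transient}) and minimality, every index is recurrent. So by (\ref{pro:blocks}), $\pi$ is block diagonal, and its blocks have unit entries. Consider one block, and let $h$ be one of its indices. Conjugating the block by the diagonal matrix with entries $\pi_{ih}$ gives the stochastic projector
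\[
\pi'_{ij}=\pi_{ij}\pi_{jh}/\pi_{ih}.
\]
By (\ref{lem:free})(3), we have $\pi'_{ij}\equiv\pi_{jj}$, which is independent of $i$. So by (\ref{pro:rank-one}), all the rows of $\pi'$ equal a single row $r$. Then $\pi'=\one r$ and $r\one=1$, and so the image of the block is free of rank $1$. Therefore $M_\pi$ is free. \qed

\subsection{Proof of (\ref{thm:main}) and (\ref{cor:cancellative})}
Conditions (1) and (2) are equivalent by (\ref{ssec:projectors}). Clearly (2) implies (3), and (3) implies (4) by (\ref{pro:necessity}).

Assume (4), and suppose a dualizable $R_\fp$-module is not free. The primes at which it is not free form a nonempty closed set, which has a minimal element by Zorn's lemma. Localizing there, we obtain a non-free dualizable module over some $R_\fq$ which is free at every non-maximal prime. This contradicts (\ref{thm:punctured}). So (4) implies (2).

For the corollary, each $R_\fp$ is negative free and additively cancellative. So it equals $R_\fp^\flat$ and satisfies (C2) and (C3). It also embeds in $\bZ\otimes_\bN R_\fp$, which is a localization of $\bZ\otimes_\bN R$. If the latter has irreducible spectrum, then this localization has no idempotents other than $0$ and $1$. Finally, flat algebras over $\bN$, $\Qpos$ and $\Rpos$ satisfy the hypotheses by \cite[2.5]{BJ}. \qed

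\section{Semirings without zero divisors}\label{sec:split}

\subsection{Proof of (\ref{thm:split})}
We may assume $R\neq0$. Write the module as the image $M$ of an idempotent endomorphism $\pi$ of a free module $R^{(I)}$. Its columns $x_j$ have finite support. If $\pi_{ij}$ and $\pi_{jk}$ are nonzero, then so is $\pi_{ik}$. So $I$ is the directed union of the finite subsets $J$ which contain the support of $x_j$ for all $j\in J$. For such a $J$, the submatrix $\pi_J$ is a projector. Its image is the span $M_J$ of the $x_j$ with $j\in J$, and $M=\bigcup_JM_J$.

Let $\fp$ be a prime, and choose a splitting $\pi_J=ab$ over $R_\fp$. This is also a splitting over the semifield $R_{(0)}$, and nonzero elements of $R$ or $R_\fp$ are units there. Apply (\ref{lem:free}) over $R_{(0)}$. It shows that on $\{j\in J\mid\pi_{jj}\neq0\}$, the relation $\pi_{ij}\neq0$ is an equivalence relation whose classes $C$ correspond to the elements $\lambda\in\Lambda$. Each class is contained in the support of the column of any of its members, so it does not change when $J$ is enlarged. The lemma also shows that for $j\in C$, we have $x_j=b_{\lambda j}a_\lambda$, where $a_\lambda$ is the corresponding column of $a$.

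Let $L_C\subseteq M$ be the span of the $x_j$ with $j\in C$. By (\ref{lem:free})(2) over $R_\fp$, one of the $b_{\lambda j}$ with $j\in C$ is a unit in $R_\fp$. So $(L_C)_\fp=R_\fp a_\lambda$. Therefore the map $\bigoplus_{C\subseteq J}L_C\to M_J$ is an isomorphism at every prime, and hence an isomorphism. Each $L_C$ is then dualizable and free of rank $1$ at every prime, so it is invertible by \cite[1.1]{BJ}. Taking the union over $J$ gives $M=\bigoplus_CL_C$.

The last sentence of the theorem follows from (\ref{cor:cancellative}). \qed

\vspace{3mm}
Let $F$ be a number field, and let $S$ be a nonempty set of real places. Let $\sO_{F_+}$ be the semiring of algebraic integers in $F$ which are nonnegative at all places in $S$. Borger and Jun show that the narrow class group $\mathrm{Cl}_S(F)$ classifies the reflexive $\sO_{F_+}$-modules of rank $1$. The class of a fractional ideal $I$ corresponds to the module $I_+$ of its elements which are nonnegative at $S$ \cite[12.1]{BJ}. They also give an example where $I_+$ is not invertible.

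\begin{corollary}\label{cor:number-field}
If $S$ is the set of all infinite places of $F$, then every projective $\sO_{F_+}$-module is free. In all other cases, every $I_+$ is invertible, we have $\mathrm{Pic}(\sO_{F_+})\cong\mathrm{Cl}_S(F)$, and the projective modules are exactly the direct sums of the modules $I_+$.
\end{corollary}
\begin{proof}
By (\ref{thm:split}), it is enough to determine the invertible modules. In the first case, a sum of two nonzero elements has norm greater than $1$ and so is not a unit. Therefore $\sO_{F_+}$ is local, and invertible modules are free.

Otherwise, every fractional ideal is dense in $\bR^S$, by strong approximation. Choose nonzero $\alpha_1,\alpha_2\in I_+$ which generate $I$. The ideals $\mathfrak a_i=\alpha_iI^{-1}$ are coprime, so the set of $a\in\mathfrak a_1$ with $1-a\in\mathfrak a_2$ is a coset of $\mathfrak a_1\mathfrak a_2$. By density, we can write $1=a_1+a_2$, where $a_i\in\mathfrak a_i$ is positive at all places in $S$. Then $(a_i/\alpha_i)I_+\subseteq\sO_{F_+}$, and so $\alpha_i$ is a basis of $I_+$ over $\sO_{F_+}[1/a_i]$. Hence $I_+$ is invertible. Conversely, every invertible module is reflexive of rank $1$, and so is isomorphic to some $I_+$.
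\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
\emph{The three conditions are independent.}
Each of the following is a negative-free local semiring which fails one condition and satisfies the other two at every prime.
\begin{enumerate}
\item The semiring $\{(b,c)\in\Rpos^2\mid b\leq c\}$ of \cite[9.8]{BJ} fails (C1), at the element $(0,1)$.
\item Adjoin to $\Qpos$ one element $x$, with $x+x=x$ and $x^2=0$, and with $q+x=q$ and $qx=x$ for all $q>0$. The result fails (C2).
\item Adjoin $0$ to the group $\bQ_{>0}\times\bZ$, and define $(q,k)+(q',k')=(q+q',\max(k,k'))$. This semifield fails (C3), at the element $(1,-1)$.
\end{enumerate}
\end{example}

\begin{example}
\emph{Two generators are not enough.}
Let
\[
R=\{f\in\bR[s]\mid0\leq f(0)\leq f(1)\}.
\]
Then $R^\flat$ is the first semiring of the previous example, so $R$ does not satisfy the conditions of (\ref{thm:main}). But every $R_\fp$ lies in the field $\bR(s)$. So a projector of size $2$ over $R_\fp$ is zero, or the identity, or has trace $1$ and determinant $0$. In the last case some $\pi_{kk}$ is a unit, and the $k$-th column together with the $k$-th row divided by $\pi_{kk}$ is a splitting. So every dualizable $R_\fp$-module generated by two elements is free.

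By contrast, if $R$ is negative free, then no lifting is needed, and (\ref{lem:tests}) shows that two generators suffice in (\ref{thm:main})(3).
\end{example}

\begin{example}
\emph{Without localization, no number of generators is enough.}
Fix $N\geq2$. Let $X$ be the set of nonnegative real projectors $P$ of size $N$ and of rank $0$, $1$ or $N$. Let $R$ be the semiring of functions on $X$ generated by the entries $P_{ij}$. Every monomial is positive at the point $P_0$ whose entries all equal $1/N$. Evaluating at $0$ and $P_0$ shows that $1$ is the only unit of $R$ and is not a sum of two nonzero elements. So $R$ is local. The image of the tautological projector is not free, since its rank varies on $X$.

We claim that $M_\pi$ is free for every projector $\pi$ over $R$ of size less than $N$. The matrix $\pi(P_0)$ has the same zero entries as $\pi$, and it splits over $\Rpos$ by (\ref{thm:main}). By (\ref{lem:free}), the indices $i$ with $\pi_{ii}\neq0$ fall into classes, the entries between different classes are zero, and every closed walk of nonzero weight stays in one class. So each class gives a block which is a projector, and its trace $t\in R$ satisfies $t(P_0)=1$.

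The function $t$ is continuous and integer valued, and the locus of rank $1$ in $X$ is connected. So $t=1$ on that locus. Write $t$ as a polynomial with coefficients in $\bN$, and suppose it has no constant term. Evaluating at the diagonal matrix units shows that it contains a power of each $P_{jj}$. Then its value at the identity is at least $N$, which is impossible for the trace of a projector of size less than $N$. So $t$ has a constant term, and hence $t=1$. Therefore each class is a single index $i$, with $\pi_{ii}=1$. The corresponding columns are independent. They generate $M_\pi$ by the substitution used in (\ref{pro:transient}), since all long walks through the other indices have weight zero.
\end{example}

\begin{example}\label{eg:infinite}
\emph{Finite generation cannot be dropped.}
Let $I$ be the set of nonnegative continuous functions $\bR\to\bR$ of compact support, and let $R=\Rpos+I$. This semiring is negative free and additively cancellative. If $f\notin I$, then $R[1/f]$ consists of continuous functions on $\bR$, so its only idempotents are $0$ and $1$. If $f\in I$, then an idempotent $g/f^k$ of $R[1/f]$ has the complement $h/f^{k+1}$, where $h=f(f^k-g)\in I$. So no $R_\fp$ has a nontrivial idempotent, and $R$ satisfies the conditions of (\ref{thm:main}).

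Choose $\sigma_1,\sigma_2,\dots\in I$ with locally finite supports such that $\sum_i\sigma_i^2=1$. The maps $h\mapsto(h\sigma_i)_i$ and $(g_i)_i\mapsto\sum_ig_i\sigma_i$ make $I$ a retract of a free module of countable rank. The ideal $I$ is prime, and its localization at $I$ is the maximal ideal $\fm$ of $R_I$. We have $\fm\neq0$, and $\fm=\fm^2$ because $I$ is closed under square roots. So $\fm$ is a countably generated projective $R_I$-module which is not free.
\end{example}

\end{document}
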